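# Gaussian approximation of nonlinear Hawkes processes: a first-moment proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Torrisi's Gaussian bound for the first chaos of a point process with stochastic intensity. It uses only the Mecke formula and Stein's equation, needs one of the six original hypotheses, and removes one of the four terms of the bound. The explicit bound for nonlinear Hawkes processes follows, with no assumption of positivity, monotonicity or local boundedness.

## 1. Introduction

The Malliavin–Stein method was developed in [10] for Gaussian fields and in [11] for Poisson measures. Torrisi [12] extended it to the first chaos $\delta(u)$ of a point process obtained by Poisson embedding. His main result [12, Theorem 3.1] bounds the Wasserstein distance between $\delta(u)$ and a standard normal variable. Its proof starts from a Clark–Ocone formula and the Itô isometry.

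Later work replaces this starting point by a direct integration by parts; see [13], [6], [8] and [4]. Adding a point to the Poisson process changes $\delta(u)$ by $g+R$, where $g$ is the contribution of the new point and $R$ is a stochastic integral recording its effect on the future. All these arguments expand the Stein solution along the whole increment $g+R$. The resulting terms in $R$ are handled by second moments in [12, 6], by further integrations by parts in [8], and by a cancellation lemma, under an extra assumption, in [4].

The contribution of this note is to remove $R$ before expanding. The Stein solution is Lipschitz, so this costs a multiple of $|R|$, and the first moment of $|R|$ already appears in Torrisi's bound. Only $g$ is left to expand. Consequently, we need no representation formula, no isometry, no domain conditions for Malliavin operators, and no information on $R$ beyond the triangle inequality. The integration by parts step is taken from the papers above. Replacing an increment by a more tractable one is a familiar device in Stein's method; compare the variable $\tilde D$ in [3]. I have not found the resulting bound, Theorem 3.1 below, in the literature.

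The application in [12] concerns the nonlinear Hawkes processes of Brémaud and Massoulié [1], which generalize the self-exciting processes of [5]. Much of that proof shows that the perturbed intensity is monotone and locally bounded in mean, so that a convolution inequality can be iterated. We use the same inequality, but for the Picard approximations of [1], where it is a plain recursion and needs no a priori estimate. Like the bound in [12], ours is small when the interaction is weak. Long-time rates for a fixed kernel are a different question, studied in [6, 7, 4].

Section 2 fixes the notation and recalls the Mecke formula. Section 3 proves the general bound, and Section 4 treats Hawkes processes.

## 2. Preliminaries on point processes

### 2.1. Poisson embedding

Let $S:=\mathbb R\times\mathbb R_+$. We write its points as $x=(t,z)$ and $y=(s,v)$, and Lebesgue measure as $dx$ or $dy$. Let $\mathcal N$ be the space of locally finite counting measures on $S$, and let $\overline N$ be a Poisson process on $S$ with mean measure $dx$. Functionals on $\mathcal N$ are evaluated at $\overline N$ when no argument is shown.

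As in [12], we consider
$$
\lambda(t)=\varphi\big(t,\overline N|_{(-\infty,t)\times\mathbb R_+}\big),\qquad N(dt)=\overline N\big(dt\times(0,\lambda(t)]\big), \tag{2.1}
$$
where $\varphi:\mathbb R\times\mathcal N\to\mathbb R_+$ is measurable and $\lambda$ is a.s. locally integrable. Then $N$ has stochastic intensity $\lambda$. If $\varphi$ is given only on simple measures, we extend it by zero.

### 2.2. The finite difference operator and the Mecke formula

For a functional $F$ on $\mathcal N$, put $D_xF(\eta):=F(\eta+\varepsilon_x)-F(\eta)$, where $\varepsilon_x$ is the Dirac mass at $x$. The Mecke formula [9, Theorem 4.1] states that
$$
\mathrm E\int_S k(x,\overline N)\,\overline N(dx)=\int_S \mathrm E\,k(x,\overline N+\varepsilon_x)\,dx \tag{2.2}
$$
for measurable $k\ge0$. It extends to signed $k$ when either side is finite for $|k|$.

Call $k$ *predictable* if $k((t,z),\eta)$ depends on $\eta$ only through its restriction to $(-\infty,t)\times\mathbb R_+$. In that case $k(x,\eta+\varepsilon_x)=k(x,\eta)$, so
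$$
\mathrm E\int_S|k(x)|\,\overline N(dx)=\mathrm E\int_S|k(x)|\,dx. \tag{2.3}
$$
Define $I(k):=\int_S k(x)\,\overline N(dx)-\int_S k(x)\,dx$ pathwise, with the value $0$ on configurations where either integral fails to converge absolutely. If $k$ is predictable and (2.3) is finite, both integrals converge a.s. and
$$
\mathrm E|I(k)|\le2\,\mathrm E\int_S|k(x)|\,dx. \tag{2.4}
$$
We shall also use the identity $\int_0^\infty|\mathbf 1_{(0,a]}(v)-\mathbf 1_{(0,b]}(v)|\,dv=|a-b|$ for $a,b\ge0$.

## 3. Gaussian approximation of the first chaos

For a measurable function $u:\mathbb R\to\mathbb R$, the first chaos is
$$
\delta(u):=\int_{\mathbb R}u(t)\big(N(dt)-\lambda(t)\,dt\big).
$$
Let $Z$ be standard normal and put $\kappa:=\sqrt{2/\pi}$. The Wasserstein distance $d_W(X,Z)$ is the supremum of $|\mathrm E\ell(X)-\mathrm E\ell(Z)|$ over $1$-Lipschitz functions $\ell$. For each such $\ell$, Stein's equation $f'(w)-wf(w)=\ell(w)-\mathrm E\ell(Z)$ has a solution satisfying
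$$
|f|\le2,\qquad |f'|\le\kappa,\qquad f'\text{ is $2$-Lipschitz}; \tag{3.1}
$$
see [2, Lemma 2.4]. For integrable $X$, it therefore suffices to bound $|\mathrm E[Xf(X)-f'(X)]|$ under (3.1).

**Theorem 3.1.** *Let $N$ be given by (2.1), and assume that $\mathrm E\int_{\mathbb R}|u(t)|\lambda(t)\,dt<\infty$. Then*
$$
d_W(\delta(u),Z)\le\kappa A+B+2\kappa C, \tag{3.2}
$$
*where*
$$
A:=\mathrm E\Big|1-\int_{\mathbb R}u(t)^2\lambda(t)\,dt\Big|,\qquad B:=\mathrm E\int_{\mathbb R}|u(t)|^3\lambda(t)\,dt,
$$
$$
C:=\int_S|u(t)|\int_t^\infty|u(s)|\,\mathrm E\big[\mathbf 1_{(0,\lambda(t)]}(z)\,|D_{(t,z)}\lambda(s)|\big]\,ds\,dt\,dz.
$$

**Remark 3.2.** Theorem 3.1 of [12] has the same hypothesis and five further integrability conditions. Its bound is the right-hand side of (3.2) plus a fourth nonnegative term, namely $C$ with $|u(s)|^2$ in place of $|u(s)|$. It is thus contained in Theorem 3.1.

*Proof of Theorem 3.1.* We may assume that $A$, $B$ and $C$ are finite. Put
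$$
g(x):=u(t)\mathbf 1_{(0,\lambda(t)]}(z),\qquad X:=I(g)=\delta(u),\qquad X^x:=X(\overline N+\varepsilon_x).
$$
The function $g$ is predictable, and $\int_S|g|^p\,dx=\int_{\mathbb R}|u|^p\lambda\,dt$ has finite mean for $p=1,2,3$.

Fix $x=(t,z)$. The function $y\mapsto g(x)D_xg(y)$ vanishes for $s\le t$. For $s>t$ it depends only on the points before time $s$. Hence it is predictable, and integration over $v$ gives
$$
\int_S\int_S\mathrm E|g(x)D_xg(y)|\,dy\,dx=C.
$$
By (2.3), for almost every $x$, the integrals defining $R_x:=I(D_xg)$ converge absolutely a.s. on $\{g(x)\ne0\}$. On that event we integrate $g(y,\overline N+\varepsilon_x)=g(y)+D_xg(y)$ against $\overline N(dy)+\varepsilon_x(dy)-dy$. Together with (2.4), this yields
$$
X^x=X+g(x)+R_x,\qquad\int_S\mathrm E|g(x)R_x|\,dx\le2C. \tag{3.3}
$$

Let $f$ satisfy (3.1). Since $f$ is bounded, (2.2) applies to $g(x)f(X)$ and gives
$$
\mathrm E[Xf(X)]=\int_S\mathrm E\big[g(x)\big(f(X^x)-f(X)\big)\big]\,dx.
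$$
Therefore
$$
\mathrm E[Xf(X)-f'(X)]=\mathrm E\Big[f'(X)\Big(\int_Sg^2\,dx-1\Big)\Big]+\int_S\mathrm E[g(x)\Delta_x]\,dx, \tag{3.4}
$$
where
$$
\Delta_x:=\big[f(X^x)-f(X+g(x))\big]+\big[f(X+g(x))-f(X)-g(x)f'(X)\big].
$$
On $\{g(x)\neq0\}$, the first bracket is at most $\kappa|R_x|$ in absolute value, by (3.3) and (3.1). The second is at most $g(x)^2$, by Taylor's formula. So the last term of (3.4) is bounded by $2\kappa C+B$. The other term on the right is bounded by $\kappa A$. ∎

**Remark 3.3.** The term $C$ cannot be dropped as well. Fix $a\in(0,1)$ and take $u=n^{-1/2}\mathbf 1_{(0,2n]}$ and
$$
\lambda=\mathbf 1_{(0,n]}+\mathbf 1_{\{|Y_n|\le a\}}\mathbf 1_{(n,n+a^2n]},\qquad Y_n:=n^{-1/2}\big(\overline N((0,n]\times(0,1])-n\big).
$$
Let $p:=P(|Z|\le a)$. As $n\to\infty$, we have $A\to a^2p$ and $B\to0$. Also $\delta(u)$ converges in law, with bounded second moments, to $Z+aZ'\mathbf 1_{\{|Z|\le a\}}$, where $Z'$ is an independent copy of $Z$. The test function $|\cdot|$ gives
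$$
\liminf_n d_W(\delta(u),Z)\ge cap,\qquad c:=\min_{|w|\le1}\big(\mathrm E|w+Z'|-|w|\big)>0.
$$
Since $a$ is arbitrary, no fixed multiple of $A+B$ bounds $d_W$. In this example the points of $\overline N$ above the graph of $\lambda$ have no influence on $\lambda$. A cancellation of the kind used in [4] therefore needs more than this property, and is not available in the generality of Theorem 3.1.

## 4. Application to stationary nonlinear Hawkes processes

Let $\phi:\mathbb R\to\mathbb R_+$ be $\alpha$-Lipschitz with $\phi(0)>0$. Let $h:\mathbb R\to\mathbb R$ be integrable and vanish on $(-\infty,0]$. Write $\|\cdot\|_p$ for the norm of $L^p(\mathbb R)$, and assume that
$$
\rho:=\alpha\|h\|_1<1.
$$
Put $m:=\phi(0)/(1-\rho)$. A nonlinear Hawkes process with parameters $(\phi,h)$ is a point process $N$ with stochastic intensity
$$
\lambda(t)=\phi\Big(\int_{\mathbb R}h(t-s)\,N(ds)\Big).
$$
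By [1, Theorem 1], there is exactly one stationary law with these dynamics and finite mean intensity. Throughout this section $N$ has that law.

### 4.1. Explicit Gaussian bound

For a constant $\widehat\lambda\in[\phi(0),m]$, let $\delta_a(u):=\int_{\mathbb R}u(t)\big(N(dt)-\widehat\lambda\,dt\big)$.

**Theorem 4.1.** *For every $u\in L^1(\mathbb R)$,*
$$
d_W(\delta(u),Z)\le\mathfrak M,\qquad d_W(\delta_a(u),Z)\le\mathfrak M+2\rho m\|u\|_1,
$$
*where*
$$
\mathfrak M:=\kappa\big|1-\phi(0)\|u\|_2^2\big|+m\|u\|_3^3+\kappa\,\frac{\rho m(3-\rho)}{1-\rho}\|u\|_2^2.
$$

**Remark 4.2.** Theorems 4.1 and 4.3 of [12] assume in addition that $h$ is nonnegative and locally bounded and that $\phi$ is nondecreasing. There $\phi$ is defined on $[0,\infty)$, and we extend it by the constant $\phi(0)$. They give the same two inequalities with $\mathfrak M$ replaced by
$$
\begin{aligned}
\mathfrak N={}&\kappa\max_{c\in\{\phi(0),m\}}\big|1-c\|u\|_2^2\big|+m\|u\|_3^3\\
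&+\kappa\,\frac{\rho m(4-2\rho)}{1-\rho}\|u\|_2^2+\frac{\rho m}{1-\rho}\|u\|_2\|u^2\|_2.
\end{aligned}
$$
Since $3-\rho\le4-2\rho$, we have $\mathfrak M\le\mathfrak N$.

### 4.2. A quantitative central limit theorem

The next statement follows at once from Theorem 4.1. It dispenses with the condition on $\|u^2\|_2$ in [12, Corollary 4.5].

**Corollary 4.3.** *Let $(\phi,h,u)$ vary so that $\rho\to0$, $\phi(0)\|u\|_2^2\to1$ and $\phi(0)\|u\|_3^3\to0$. Then $d_W(\delta(u),Z)\le\mathfrak M\to0$. If also $\rho\,\phi(0)\|u\|_1\to0$, then $d_W(\delta_a(u),Z)\to0$.*

### 4.3. Proof of Theorem 4.1

We may assume that $u\in L^3(\mathbb R)$, and hence that $u\in L^2(\mathbb R)$.

*Step 1: Picard approximations.* Following [1], set $\lambda_0:=0$ and
$$
\lambda_{n+1}(t):=\phi\Big(\int_Sh(t-s)\mathbf 1_{(0,\lambda_n(s)]}(v)\,\overline N(dy)\Big). \tag{4.1}
$$
The integral is read as $0$ on configurations where it does not converge absolutely. Each $\lambda_n$ has the form (2.1) and commutes with time shifts. The Lipschitz property and (2.3) give, by induction,
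$$
\mathrm E|\lambda_{n+1}(t)-\phi(0)|\le\rho\,\mathrm E\lambda_n(0)\le\rho m,\qquad
\mathrm E|\lambda_{n+1}(t)-\lambda_n(t)|\le\rho^n\phi(0). \tag{4.2}
$$
Here we used $\phi(0)+\rho m=m$.

Thus $\lambda_n(t)$ converges a.s. and in $L^1$ to a limit $\lambda(t)$, which we set to $0$ where no finite limit exists. The same Lipschitz estimate lets us pass to the limit in (4.1). So $\lambda$ defines, through (2.1), a stationary Hawkes process with finite mean intensity. By uniqueness in law, we may take it to be $N$.

*Step 2: The effect of one added point.* By shift invariance, we may define
$$
K_n(r-t):=\int_0^\infty\mathrm E|D_{(t,z)}\lambda_n(r)|\,dz\in[0,\infty].
$$
For $x=(t,z)$ and $r\in\mathbb R$, (4.1) gives a.s.
$$
|D_x\lambda_{n+1}(r)|\le\alpha|h(r-t)|\mathbf 1_{(0,\lambda_n(t)]}(z)+\alpha\int_S|h(r-s)|\,\big|D_x\mathbf 1_{(0,\lambda_n(s)]}(v)\big|\,\overline N(dy).
$$
Indeed, if the last integral is finite, the integral in (4.1) converges absolutely at $\overline N+\varepsilon_x$ whenever it does at $\overline N$. Otherwise there is nothing to prove.

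The last integrand is predictable in $y$. Taking means by (2.3) and integrating over $z$, we get
$$
K_{n+1}\le\alpha m|h|+\alpha|h|*K_n.
$$
Hence $\|K_{n+1}\|_1\le\rho(m+\|K_n\|_1)$. Since $K_0=0$, it follows that
$$
\|K_n\|_1\le\frac{\rho m}{1-\rho}\qquad\text{for all }n. \tag{4.3}
$$

*Step 3: Conclusion.* Apply Theorem 3.1 to $\lambda_n$, writing $\delta_n(u)$, $A_n$, $B_n$, $C_n$ for the corresponding quantities. We have $B_n\le m\|u\|_3^3$. By the Cauchy–Schwarz inequality,
$$
C_n\le\int_{\mathbb R}K_n(r)\int_{\mathbb R}|u(t)u(t+r)|\,dt\,dr\le\|K_n\|_1\|u\|_2^2.
$$
Let $e_n:=\mathrm E|\lambda_n(0)-\lambda(0)|$, which tends to $0$. Then $|A_n-A|\le e_n\|u\|_2^2$, and (2.4) gives $\mathrm E|\delta_n(u)-\delta(u)|\le2e_n\|u\|_1$. Letting $n\to\infty$ and using (4.3), we obtain
$$
d_W(\delta(u),Z)\le\kappa A+m\|u\|_3^3+\frac{2\kappa\rho m}{1-\rho}\|u\|_2^2. \tag{4.4}
$$
By (4.2), $\mathrm E|\lambda(t)-\phi(0)|\le\rho m$. Therefore
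$$
A\le\big|1-\phi(0)\|u\|_2^2\big|+\rho m\|u\|_2^2,
$$
and (4.4) gives the first inequality of the theorem.

Finally, $|\widehat\lambda-\phi(0)|\le\rho m$, so $\mathrm E|\lambda(t)-\widehat\lambda|\le2\rho m$. Hence $\mathrm E|\delta_a(u)-\delta(u)|\le2\rho m\|u\|_1$, which gives the second inequality. ∎

**Remark 4.4.** For a linear Hawkes process, $m$ is the mean intensity. Then (4.4) is the inequality from which the bounds of [12, Section 5] are derived, with one term fewer.
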